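\documentclass[nofootinbib,onecolumn,a4paper,prl]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand*{\di}{\partial}
\newcommand*{\rb}{r_\text{b}}
\newcommand*{\fb}{f_\text{b}}
\newcommand*{\Fb}{F_\text{b}}
\newcommand*{\xb}{x_\text{b}}
\newcommand*{\xh}{x_\text{h}}
\newcommand*{\gh}{g_\text{h}}
\newcommand*{\mh}{m_\text{h}}
\newcommand*{\Rh}{R_\text{h}}
\newcommand*{\cN}{\mathcal{N}}
\newcommand*{\cX}{\mathcal{X}}
\newcommand*{\cY}{\mathcal{Y}}
\newcommand*{\cF}{\mathcal{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Lifetime of brane gravitons outside a bulk black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bulk black hole removes the normalizable graviton zero-mode from a
pure-tension Einstein-static brane. This leaves room for resonances so narrow
that they act as bound states. We prove that the widths have a uniform lower
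bound, and we determine the longest lifetime on every scale. In any bulk
dimension $D\ge5$, the smallest damping rate of the tensor quasinormal modes
with multipole number $L$ lies between two constant multiples of
$\min\{1+\gamma^{-1},(1+\gamma L)^{(D-3)/(D+1)}\}$, in units of the inverse
horizon radius. Here $\gamma$ is the AdS length divided by the horizon radius,
and the constants depend only on $D$. We derive explicit frequencies in the
three regimes of this law. For big black holes, the gap of the whole tensor
spectrum tends to exactly $(D-3)/(D-1)$.
\end{abstract}

\maketitle

\subsection*{Introduction}

The Randall-Sundrum brane-world~\cite{rs} reproduces 4D gravity because the
bulk graviton has a normalizable zero-mode attached to the brane. Seahra,
Clarkson and Maartens~\cite{scm} showed that a bulk black hole destroys this
mode. For a pure-tension Einstein-static (ES) brane~\cite{gm}, the tensor
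potential vanishes at the horizon, which rules out oscillating bound states.
They found numerically that the brane rings instead with damped quasinormal
modes (QNMs).

How quickly does gravity leave the brane? The absence of a bound state does not
tell us, since a resonance can be arbitrarily narrow. Narrow resonances do occur
in this bulk. Without a brane, there are damping rates that are exponentially
small in the multipole number $L$~\cite{gannot,hs}, and branes far outside the
photon sphere have very lightly damped modes~\cite{cs}. Such modes are used to
localize gravity on end-of-the-world branes, where their lifetimes have been
found numerically or by approximate matching~\cite{as,fan}. In the other
direction, an unstable photon sphere is known to produce a spectral gap in the
high-frequency limit of a fixed geometry~\cite{sbz,dyatlov}. We know of no
earlier bound on the lifetime of the brane graviton that holds for all
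multipoles and all black hole sizes. Here we prove such a bound for the ES
brane, together with a matching bound in the opposite direction.

We take a bulk of dimension $D=n+2\ge5$, with horizon radius $\Rh$ and anti-de
Sitter (AdS) length $\gamma\Rh$:
\begin{equation}
 ds^2=\Rh^2\left[-f\,dt^2+f^{-1}dr^2+r^2d\Omega_{(n)}^2\right],\qquad
 f=1+\frac{r^2}{\gamma^2}-\frac{1+\gamma^{-2}}{r^{n-1}}.
\end{equation}
The brane lies at $r=\rb$, and we keep $r\le\rb$ with mirror symmetry. For pure
tension, the junction conditions put the brane on the photon sphere, where
$F=f/r^2$ has its maximum $\Fb$:
\begin{equation}
 \rb^{n-1}=\frac{n+1}{2}(1+\gamma^{-2}),\qquad
 \Fb=\frac{\fb}{\rb^2}=\frac1{\gamma^2}+\frac{n-1}{(n+1)\rb^2}.
\end{equation}
The model of Ref.~\cite{scm} is the case $n=3$. The surface gravity $\kappa$ and
the Lyapunov exponent $\lambda$ of the photon sphere are given by
\begin{equation}
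 \kappa=\frac{n-1}{2}+\frac{n+1}{2\gamma^2},\qquad \lambda^2=(n-1)\Fb .
\end{equation}
We write $A\lesssim B$ if $A\le CB$ with $C>0$ depending only on $D$, and
$A\asymp B$ if also $B\lesssim A$. For instance,
$\kappa\asymp\lambda^2\asymp\rb^{n-1}\asymp(1+\gamma^{-1})^2$. Big black holes,
$\gamma\to0$, are the hard case, because then $\rb\to\infty$.

\subsection*{Tensor perturbations}

Perturb the metric of the unit $n$-sphere by
$e^{i\omega t}U(r)\mathbb{T}_{ij}$, where $\mathbb{T}_{ij}$ is a tensor harmonic
with multipole number $L$. The amplitude obeys the radial equation of a massless
scalar with the same $L$~\cite{ki}, and the junction condition is $\di_rU=0$ on
the brane~\cite{scm}. Tensor harmonics have $L\ge2$, but we also allow $L=1$,
which is used in Ref.~\cite{scm}. Define
\begin{equation}
 x=\frac{1}{\Fb r},\qquad m=x^{-n},\qquad P=\frac{F}{\Fb}=1-y^2,\qquad
 q^2=L(L+n-1)\Fb .
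\end{equation}
Then $y$ increases from $0$ at the brane $x=\xb$ to $1$ at the horizon $x=\xh$,
and $\lambda\le q\asymp L\lambda$. A prime denotes $d/dx$. The tortoise distance
$\xi$ from the brane satisfies $\di_\xi=P\di_x$. We also put
\begin{equation}
 \omega=\nu+i\mu,\qquad s=i\omega,\qquad
 \theta=s^2+q^2=-\delta-2i\mu\nu,\qquad \delta=\nu^2-\mu^2-q^2,
\end{equation}
so that $\mu$ is the damping rate. The master equation is
\begin{equation}\label{master}
 \di_\xi(m\,\di_\xi U)=m(\theta-q^2y^2)U .
\end{equation}

Let $U=\phi\exp(-s\int_0^\xi y\,d\xi)$ and $\chi=\phi'$. This amounts to using a
time slicing adapted to the photon sphere, as in the work of Holzegel and
Kauffman~\cite{hk} and Mavrogiannis~\cite{mav}. For any function $a(x)$, write
$b_a=(ma)'/m$ and $A_a\phi=a\chi+\frac12b_a\phi$. The problem becomes
\begin{equation}\label{phi}
 (mP\chi)'=m(\theta\phi+2sA_y\phi),\qquad \chi(\xb)=0 .
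\end{equation}
Following Ref.~\cite{warnick}, we call a nonzero solution a QNM if it is smooth
on $[\xb,\xh]$. The Frobenius exponents at $\xh$ are $0$ and $-s/\kappa$, so this
is the usual condition $U\sim e^{-i\omega\xi}$, except that it may admit extra
solutions when $-s/\kappa$ is a positive integer. Our results hold with or
without these. By complex conjugation we may take $\nu\ge0$.

Let $\Delta(\gamma,L)$ be the infimum of $\im\omega$ over the QNMs. Our main
result is that, \emph{for all $\gamma>0$ and all $L\ge1$,}
\begin{equation}\label{law}
 \Delta(\gamma,L)\asymp\min\left\{1+\gamma^{-1},\,(1+\gamma L)^p\right\},
 \qquad p=\frac{D-3}{D+1}=\frac{n-1}{n+3}.
\end{equation}
The right side is comparable to $\Delta_0=\min\{\lambda,(1+q/\kappa)^p\}$, which
is the form used in the proof.

We need some properties of $y$. With $z=x/\xb$ and $h=z^n-z$, we have
$y=Y(z)/\sqrt{\fb}$, where $Y^2=2\int_1^zh\,dz$. Hence
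\begin{equation}\label{key}
 (myy')'=\lambda^2m,\qquad y'(\xb)=\lambda,\qquad y'(\xh)=\kappa .
\end{equation}
Since $0\le hh_{zz}\le(1-1/n)h_z^2$, the derivative of $h^2/h_z$ lies between
$(1+1/n)h$ and $2h$. Integrating gives
\begin{equation}\label{beta}
 0\le\beta\equiv\frac{yy''}{y'^2}=\frac{h_zY^2}{h^2}-1
 \le\beta_0\equiv\frac{n-1}{n+1}<1 .
\end{equation}
In particular $\lambda\le y'\le\kappa$. Put $S=\int_{\xb}^xy\,dx$. The relations
$(y/y')'=1-\beta$, $(y^2/y')'=(2-\beta)y$ and $b_y=(\lambda^2-yy'')/y'$ imply
\begin{equation}\label{elem}
 y\asymp(x-\xb)y',\qquad \frac{y}{y'}\le\frac1\kappa,\qquad
 \frac{y^2}{2}\le Sy'\le y^2,\qquad S\le\frac1\kappa,\qquad |b_y|\le y' .
\end{equation}
Finally, $Y$ is smooth on $[1,\infty)$ with $Y_z>0$, and $z^{-(n+1)/2}Y$ is
analytic and nonzero at $z=\infty$. Therefore
\begin{equation}\label{power}
 y'\asymp\lambda z^{(n-1)/2},\qquad |y''|\lesssim y'/x,\qquad
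 |y'''|\lesssim y'/x^2 .
\end{equation}

\subsection*{Absence of long-lived modes}

We first show that \emph{every QNM has $\mu\gtrsim\Delta_0$}. We use the Morawetz
multiplier method (see Ref.~\cite{dr}). The new ingredient is a
frequency-dependent multiplier built from Eq.~(\ref{key}), which keeps every
constant uniform as $\rb\to\infty$.

Integrals without limits are over $[\xb,\xh]$ with measure $dx$. Let
\begin{equation}
 \|\phi\|^2=\int m|\phi|^2,\quad K=\int mP|\chi|^2,\quad
 J_a=\int ma\im(\chi\bar\phi),\quad H=\mh|\phi(\xh)|^2 .
\end{equation}
Multiplying Eq.~(\ref{phi}) by $\bar\phi$ and integrating gives
$\theta\|\phi\|^2+s(H+2iJ_y)+K=0$. This excludes $s=0$. Dividing by $s$ and
taking the real part gives $|s|^2H=\mu[(|s|^2+q^2)\|\phi\|^2+K]$, so $\mu\ge0$.
The real and imaginary parts of the undivided identity are
\begin{equation}\label{energy}
 \delta\|\phi\|^2+2\nu J_y=K-\mu H,\qquad \nu H=2\mu(\nu\|\phi\|^2+J_y).
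\end{equation}
The second of these has the local form
\begin{equation}\label{flux}
 j\equiv m[\nu y|\phi|^2-P\im(\chi\bar\phi)],\qquad
 j'=2\mu m[\nu|\phi|^2+y\im(\chi\bar\phi)],\qquad j(\xb)=0 .
\end{equation}

Now take $a=gy$, with $g$ smooth and real, and put $k=gy'$ and $\gh=g(\xh)$.
Using $\chi(\xb)=P(\xh)=0$ to integrate by parts, we find
\begin{align}
 \re\int(mP\chi)'\,\overline{A_a\phi}
 &=-\int m\left[(k+Pyg')|\chi|^2+\tfrac12Pb_a'\re(\chi\bar\phi)\right],
 \nonumber\\
 \int m\phi\,\overline{A_a\phi}&=\tfrac12\gh H-iJ_a,\qquad
 \im\int mA_y\phi\,\overline{A_a\phi}=\tfrac12\int my^2g'\im(\chi\bar\phi),
 \nonumber\\
 Q\equiv\re\int mA_y\phi\,\overline{A_a\phi}
 &=\int m\left[ya|\chi|^2+\tfrac12ab_y\re(\chi\bar\phi)
 -\tfrac14yb_a'|\phi|^2\right]+\tfrac14b_a(\xh)H .\label{Q}
\end{align}
Multiplying Eq.~(\ref{phi}) by $\overline{A_a\phi}$ therefore gives
\begin{equation}\label{mor}
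 \int m\left[(k+Pyg')|\chi|^2+\tfrac12Pb_a'\re(\chi\bar\phi)
 -\nu y^2g'\im(\chi\bar\phi)\right]
 =\tfrac12\delta\gh H+2\mu\nu J_a+2\mu Q .
\end{equation}

Suppose first that $\nu\le q/2$, so that $\delta\le-3q^2/4$. Choose $g=y'$, for
which $b_a=\lambda^2$ is constant. Let $\cX=\|y'\chi\|$ and
$\cY=q\kappa\|\phi\|$. Using $y^2y''\le\kappa y'$, the bounds (\ref{elem}) and the
Cauchy-Schwarz inequality, we obtain from Eqs.~(\ref{mor}) and (\ref{energy})
\begin{align*}
 \cX^2+\tfrac38q^2\kappa H&\le\tfrac12\cX\cY
 +\mu\left[(\kappa^{-1}+q^{-1})\cX\cY+2\kappa^{-1}\cX^2
 +\tfrac12\lambda^2H\right],\\
 \tfrac34\cY^2&\le\cX\cY+\mu\kappa^2H .
\end{align*}
Their sum implies
\begin{equation}
 \left(\cX^2-\tfrac32\cX\cY+\tfrac34\cY^2\right)+\tfrac38q^2\kappa H
 \le\frac{3\mu}{\lambda}(\cX^2+\cY^2)+\tfrac32\mu\kappa^2H .
\end{equation}
The quadratic form on the left is positive definite. Hence
$\mu\gtrsim\min\{\lambda,q^2/\kappa\}\gtrsim\Delta_0$.

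Suppose from now on that $\nu>q/2$. Let $\sigma=\eta\nu$, where $\eta>0$ is a
small constant, and define $g$ by
\begin{equation}
 w=\frac1{1+\sigma S},\qquad \frac{g'}{g}=w\,\frac{y''}{y'},\qquad
 g(\xb)=\lambda .
\end{equation}
Then $g$ is nondecreasing, $G=g/y'\le1$ is nonincreasing, $k\ge\lambda^2$, and
$yg'=\beta kw$. By Eq.~(\ref{key}), $b_a=G[\lambda^2-(1-w)yy'']$. We differentiate
this, using $G'/G=-(1-w)y''/y'$, $w'=-\sigma yw^2$ and Eq.~(\ref{power}). Since
$1-w=\sigma Sw\le\sigma xyw$, the result is
\begin{equation}\label{ba}
 |b_a'|\lesssim Gy'^2\left[(1-w)/x+\sigma yw^2\right]\lesssim\eta k\nu yw,
\end{equation}
with constants independent of $\eta$.

Add $\int\nu ykw^2j$ to both sides of Eq.~(\ref{mor}). The integrand on the left
is then at least
\[
 mk\left[|\chi|^2+(\nu yw)^2|\phi|^2
 -(1+\beta_0+C\eta)\,\nu yw|\phi||\chi|\right].
\]
We fix $\eta$, depending only on $D$, so that $1+\beta_0+C\eta<2$. On the right
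we integrate the added term by parts using Eq.~(\ref{flux}). With
$W(x)=\nu\int_x^{\xh}ykw^2\,dx$, this gives
\begin{equation}\label{coercive}
 \cN\equiv\int mk\left[|\chi|^2+(\nu yw)^2|\phi|^2\right]
 \lesssim T_1+T_2+T_3+T_4,
\end{equation}
where
\begin{align*}
 T_1&=\gh\left(\tfrac12\delta H+2\mu\nu J_y\right),&
 T_2&=2\mu\nu(J_a-\gh J_y),\\
 T_3&=2\mu Q,&
 T_4&=2\mu\int mW\left[\nu|\phi|^2+y\im(\chi\bar\phi)\right].
\end{align*}
We will show that each $T_i\lesssim\epsilon\cN$, where
$\epsilon=\mu\gh/\lambda^2\ge\mu/\lambda$.

Define $x_*$ by $\sigma S(x_*)=1$, or set $x_*=\xh$ if there is no such point. A
star denotes evaluation at $x_*$. We call $x\le x_*$ the near zone and $x>x_*$
the far zone. In the near zone $w\ge\frac12$ and $-(\ln G)'\le\sigma y$, so
$G\ge e^{-1}$. Everywhere, $(\ln g)'\le wy/S=[\ln(1-w)]'$, so $g/(1-w)$ is
nonincreasing. These facts and Eq.~(\ref{elem}) give
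\begin{equation}\label{g}
 0\le\gh-g\le\gh w,\qquad \gh\asymp y'_*,\qquad
 \frac1{\nu w}=\frac1\nu+\eta S\lesssim\frac1\lambda .
\end{equation}

\emph{The term $T_1$.} By Eq.~(\ref{energy}),
$T_1=\mu\gh(K-\mu H+\delta J_y/\nu)$. If $\delta J_y\le0$, this is at most
$\mu\gh K$. If $\delta$ and $J_y$ are both positive, then $2\nu J_y\le K$ and
$\delta\le\nu^2$, so $\delta J_y/\nu\le K/2$. If both are negative, $T_1\le0$ by
its definition. In all cases
$T_1\le\frac32\mu\gh K\le\frac32\epsilon\cN$.

\emph{The term $T_2$.} By Eq.~(\ref{g}) and $k\ge\lambda^2$, we have
$|T_2|\le2\mu\gh\int m\nu yw|\phi||\chi|\le\epsilon\cN$.

\emph{The term $T_3$.} We have $ya\le k/\kappa$, $|ab_y|\le ky$ and
$|yb_a'|\lesssim k\nu y^2w$. By the last bound in Eq.~(\ref{g}), the integral on
the right of Eq.~(\ref{Q}) is $\lesssim\cN/\lambda$. For the boundary term,
consider the half of $[\xb,\xh]$ next to the horizon. It has length
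$\asymp1/\kappa$, and on it $y\asymp1$ and $mk\asymp\mh\gh\kappa$. Estimating
$\phi(\xh)$ by its mean and its variation on this interval gives
\[
 \gh H\lesssim\int_\text{half}mk\left(|\phi|^2+\kappa^{-2}|\chi|^2\right)
 \lesssim\cN/\lambda^2 .
\]
Since $b_a(\xh)\le\lambda^2\gh/\kappa$, it follows that
$T_3\lesssim(\mu/\lambda)\cN$.

\emph{The term $T_4$.} It suffices to bound
$\mu\int mW(\nu|\phi|^2+y^2|\chi|^2/\nu)$. In the far zone $g\asymp\gh$ and
$w\asymp1/(\nu S)$. Also $y'/S^{\beta_0}$ is nonincreasing, by
Eqs.~(\ref{beta}) and (\ref{elem}). Thus
\[
 W\lesssim\frac{\gh}{\nu}\int_x^{\xh}\frac{y'S'}{S^2}\,dx
 \lesssim\frac{\gh y'}{\nu S}\lesssim kw,\qquad
 \nu wy^2\gtrsim\frac{y^2}{S}\ge\lambda ,
\]
and the far zone contributes $\lesssim(\mu/\lambda)\cN$.

The near zone has length $l=x_*-\xb$, with $y_*\asymp ly'_*$ and
$S_*\asymp ly_*\lesssim1/\nu$. There $W\lesssim\nu S_*y_*'^2$ and
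$y^2\lesssim l^2k$. Hence $Wy^2/\nu\lesssim S_*y_*^2k\le k/\lambda$, which
disposes of the $|\chi|^2$ term. Next, Eq.~(\ref{power}) shows that $xmy'^2$ is
comparable to a constant, so $mk\gtrsim m_*y_*'^2$ throughout the near zone. On
the half of it next to $x_*$ we also have $yw\asymp y_*$. Therefore
\[
 \sup_\text{near}|\phi|^2
 \lesssim\frac1l\int_{x_*-l/2}^{x_*}|\phi|^2+l\int_{\xb}^{x_*}|\chi|^2
 \lesssim\frac{\cN}{m_*y_*'^2}\left(\frac1{l\nu^2y_*^2}+l\right)
 \lesssim\frac{\cN}{m_*y_*'^2\,l\nu^2y_*^2}.
\]
By Eq.~(\ref{key}), $\int_{\xb}^{x_*}m=m_*y_*y'_*/\lambda^2$. Combining the three
factors gives
\[
 \mu\nu\int_{\xb}^{x_*}mW|\phi|^2\lesssim\frac{\mu y'_*}{\lambda^2}\,\cN
 \lesssim\epsilon\cN .
\]

Since $\cN>0$, Eq.~(\ref{coercive}) now forces $\epsilon\gtrsim1$, that is,
$\mu\gtrsim\lambda^2/y'_*$. If $x_*\le2\xb$, then $y'_*\asymp\lambda$. Otherwise
Eqs.~(\ref{elem}) and (\ref{power}) give
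$y'_*\asymp\kappa(x_*/\xh)^{(n-1)/2}$ and
$\kappa S_*\asymp(x_*/\xh)^{(n+3)/2}$. As $\nu S_*\lesssim1$ and $y'_*\le\kappa$,
this implies $y'_*\lesssim\kappa(1+\nu/\kappa)^{-p}$. Using
$\lambda^2\asymp\kappa$, we conclude that
\begin{equation}\label{lower}
 \mu\gtrsim\min\{\lambda,(1+\nu/\kappa)^p\}\gtrsim\Delta_0
 \qquad(\nu>q/2).
\end{equation}
This proves the lower bound in Eq.~(\ref{law}).

\subsection*{Quasinormal modes}

We next construct modes that saturate the bound. If $\Delta/\Delta_0$ were
unbounded, it would tend to infinity along some sequence of pairs $(\gamma,L)$.
It is therefore enough to find, along a subsequence of any given sequence, QNMs
with $\mu=O(\Delta_0)$. Put
\begin{equation}
 N=L/\fb\asymp L\,(1+\gamma^{-1})^{-1-1/p}.
\end{equation}
After passing to a subsequence, one of the following holds:
(i) $N\to\infty$;
(ii) $\gamma\to0$ and $N\to N_0\in(0,\infty)$;
(iii) $\gamma\to0$ and $N\to0$;
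(iv) $L$ is fixed and $\gamma\to\gamma_0\in(0,\infty]$.
In cases (i), (ii) and (iv), $\Delta_0/\lambda$ stays bounded away from zero.

We need a WKB estimate that is uniform in $\gamma$. Let
$\Omega=iqy[1-\theta/(qy)^2]^{1/2}$ and $s=\Omega(\xh)$. For a solution of
Eq.~(\ref{master}), define the local reflection coefficient
$R=(\Omega U+\di_\xi U)/(\Omega U-\di_\xi U)$. \emph{There is a constant $M$,
depending only on $D$, such that if $qS(x_0)\ge M$ and
$|\theta|\le\frac34qy^2/S$ on $[x_0,\xh]$, then the solution regular at the
horizon has no zeros on $[x_0,\xh)$ and satisfies}
\begin{equation}\label{wkb}
 |R|\lesssim1/\zeta,\qquad\zeta=qS/P .
\end{equation}

To see this, put $\varrho=\frac12\di_\xi\ln(m\Omega)$. Equation~(\ref{master}) is
equivalent to $\di_\xi R=2\Omega R+\varrho(1-R^2)$, which follows from
\begin{equation}\label{riccati}
 R(\xi)=-\frac{\varrho}{2\Omega}
 -\int_\xi^\infty e^{-2\int_\xi^{\xi_1}\Omega\,d\xi_2}
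 \left[\di_\xi\Big(\frac{\varrho}{2\Omega}\Big)-\varrho R^2\right](\xi_1)\,
 d\xi_1 .
\end{equation}
By Eq.~(\ref{elem}), $\di_\xi\ln\zeta=Py/S+2yy'$ lies between $y/S$ and $2y/S$.
Since $|\theta|/(qy)^2\le1/M$, for large $M$ we have $|\Omega|\asymp qy$ and
$2|\re\Omega|\le\frac45y/S$. The exponential in Eq.~(\ref{riccati}) is thus
bounded by $[\zeta(\xi_1)/\zeta(\xi)]^{4/5}$. From $\Omega'=-q^2yy'/\Omega$,
Eq.~(\ref{beta}) and $1/x\lesssim y'/y\asymp y/S$, we also have
\[
 |\varrho|\lesssim\di_\xi\ln\zeta,\qquad |\varrho/\Omega|\lesssim\zeta^{-1},\qquad
 |\di_\xi(\varrho/\Omega)|\lesssim\zeta^{-1}\di_\xi\ln\zeta .
\]
So the terms of Eq.~(\ref{riccati}) without $R$ are $O(\zeta^{-1})$, and the
quadratic term is $O(C^2\zeta^{-2})$ on the ball $\sup\zeta|R|\le C$. Taking first
$C$ and then $M$ large makes the right side a contraction of this ball. The fixed
point is holomorphic in $\theta$, and it gives $\phi=\text{const}+O(P)$ at the
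horizon. The second Frobenius exponent is not real, and its real part is at most
$2/(5\kappa S(\xh))\le4/5$. That branch is therefore absent, which proves
Eq.~(\ref{wkb}).

When we use this estimate we normalize $U(x_0)=1$. By Montel's theorem, a
subsequence of the rescaled solutions then converges, locally uniformly in the
spectral parameter, to a solution of the limiting equation that still obeys
Eq.~(\ref{wkb}).

\emph{Case (i).} Put $x=\xb+X/\sqrt{q\lambda}$ and $\theta=q\lambda\Theta$. Since
$y'\ge\lambda$ implies $y^2/S\ge2\lambda$, the estimate applies for $|\Theta|<3/2$
beyond a fixed large $X$. As $q\lambda\xb^2\asymp N\to\infty$, the limiting
equation is $U_{XX}+(X^2-\Theta)U=0$, with $R=O(X^{-2})$. At $\Theta=-i$ the
general solution is $e^{-iX^2/2}(c_1+c_2\int_X^\infty e^{iv^2}dv)$. The bound on
$R$ forces $c_2=0$, and so $U_X(0)=0$. For real $\Theta$ the conserved flux
$\im(\bar UU_X)$ is nonzero, so $U_X(0)$ does not vanish identically. Hurwitz's
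theorem gives QNMs with $\Theta\to-i$:
\begin{equation}\label{eikonal}
 \omega=q+\tfrac12i\lambda+o(\lambda),\qquad
 L\gg(1+\gamma^{-1})^{1+1/p}.
\end{equation}
This is the familiar photon-sphere rate~\cite{cardoso}, obtained here with a range
of validity that is uniform in $\gamma$.

\emph{Case (ii).} Put $\theta=\Theta/\xb^2$. The estimate applies for $\Theta$ in
any bounded set, beyond a fixed large $z$. The limiting equation is
\begin{equation}
 z^n(z^{-n}U_z)_z+(N_0^2Y^2-\Theta)U=0,\qquad z\ge1 .
\end{equation}
Let $U_0$ be the limiting solution at $\Theta=0$. Flux conservation and $R\to0$
give $z^{-n}|U_0|^2=O(1/Y)$, which is integrable at infinity. We can thus use a
classical argument for limit-circle equations. By variation of constants, write
any solution as $c_+U_0+c_-\bar U_0$. The vector $(c_+,c_-)$ obeys a linear system
whose matrix is $\Theta$ times an integrable function. It has a limit at infinity,
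and the solutions with $R\to0$ form the line $c_-(\infty)=0$.

Let $c(\Theta)$ be the value of $c_-(\infty)$ for the solution $U_\text{N}$ with
$U_\text{N}(1)=1$ and $\di_zU_\text{N}(1)=0$. This function is entire. The growth
on a bounded interval is at most $Ce^{C|\Theta|^{1/2}}$, and the integral of the
matrix over the remaining interval can be made arbitrarily small. Hence
$c=O(e^{\varepsilon|\Theta|})$ for every $\varepsilon>0$. By Hadamard's theorem, $c$
either has a zero or is constant. But at $\Theta=0$ its derivative is a nonzero
multiple of $\int z^{-n}U_\text{N}U_0\,dz$. This cannot vanish, since
$2\re(c_+\int z^{-n}U_\text{N}U_0\,dz)=\int z^{-n}U_\text{N}^2\,dz>0$. So $c$ has
an isolated zero, and Hurwitz's theorem gives QNMs with
$\mu=O(1/(q\xb^2))=O(\lambda)$.

\emph{Case (iii).} We may assume that $q\xh\asymp\gamma L$ tends to a limit
$q_0\in[0,\infty]$. Choose a length $d$ and write $y_d=(d/\xh)^{(n+1)/2}$. If
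$q_0<\infty$ we take $d=\xh$, and otherwise we fix $d$ by $qd\,y_d=1$. In both
cases $\xb/d\to0$. Rescale $x$ and all frequencies so that $d=1$, keeping
$m=x^{-n}$. Then $y/y_d\to x^{(n+1)/2}$, and $y/y_d\lesssim x^{(n+1)/2}$. By
Eq.~(\ref{key}), $I\equiv\int m=\mh\kappa/\lambda^2$. This diverges, and $m/I$
concentrates at $x=0$.

For $Z$ in a bounded set, let $E=Zy_d/I$, and let $s$ be the root of
$\theta=-sE$ near $iq$. Since $E/q\to0$, this root is $s=iq-E/2+O(E^2/q)$. With
$V=-mPU'/(sy_d)$, Eq.~(\ref{master}) reads
\begin{equation}\label{system}
 U'=-\frac{sy_d}{mP}\,V,\qquad
 V'=\left[\frac ZI+\frac{q^2y^2}{sy_d}\right]\frac{mU}{P},
\end{equation}
and a QNM is a zero of $V(\xb)$.

At a fixed interior point $x_1$, the regular solution converges to the solution
$(U_0,V_0)$ of the limiting system, which has no $Z$ term. For $q_0=\infty$ this
follows from Eq.~(\ref{wkb}). For $q_0<\infty$, normalize $\phi(\xh)=1$. The
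Frobenius solution is analytic in $(s,E)$, converges as $\gamma\to0$, and is
constant at $s=0$. So $\phi$ and $\chi/s$ both converge, even if $q_0=0$. In that
last case Eq.~(\ref{phi}) gives $mP\chi/s\to my-1$, whence $U_0=V_0=1$. For every
$q_0<\infty$, flux conservation gives $\re(\bar U_0V_0)=1$.

On $[\xb,x_1]$ we have
\begin{equation}\label{volterra}
 (mPU')(x)=(mPU')(x_1)-\int_x^{x_1}\frac{m}{P}\,(\theta-q^2y^2)U\,dx .
\end{equation}
Here $m$ is decreasing, while $1/P$ and $\theta-q^2y^2$ are bounded. By
Gronwall's inequality $U$ and $U'$ are uniformly bounded, so $U\to U_0$ uniformly.
Integrating the second of Eqs.~(\ref{system}) now gives
$V(\xb)\to V_0(0)-ZU_0(0)$. For $q_0<\infty$ the flux shows that $U_0(0)\ne0$, and
for $q_0=\infty$ this follows from the explicit solution below. By Hurwitz's
theorem there are QNMs with $Z\to Z_0=V_0(0)/U_0(0)$. In the original units,
\begin{equation}\label{matched}
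 \omega=q+\frac{i\lambda^2}{2\kappa}\Big(\frac{\xh}{d}\Big)^{(n-1)/2}
 [Z_0+o(1)],
\end{equation}
which has $\mu=O((1+\gamma L)^p)=O(\Delta_0)$.

We can evaluate $Z_0$ at both ends of the range. If $q_0=0$ then $Z_0=1$. Since
$\lambda^2/2\kappa\to(n-1)/(n+1)$, we obtain
\begin{equation}\label{viscous}
 \omega=q+i\,\frac{D-3}{D-1}+o(1),\qquad L\ll\gamma^{-1}.
\end{equation}
For $D=5$ and $L=1$ this is $\sqrt3/\gamma+i/2$, which explains the numerical fit
$1.68/\gamma+0.497i$ of Ref.~\cite{scm}. The rate agrees with Hawking's viscous
damping of gravity waves~\cite{hawking}, if the dark radiation is given the
holographic shear viscosity~\cite{kss}.

If $q_0=\infty$, the limiting equation is $(x^{-n}U_0')'+xU_0=0$, with
$V_0=ix^{-n}U_0'$. Let $\alpha=(n+1)/(n+3)=(1+p)/2$. The solution with $R\to0$ is
given by a Hankel function:
\[
 U_0\propto x^{(n+1)/2}H^{(2)}_\alpha\Big(\frac{2x^{(n+3)/2}}{n+3}\Big)
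 \propto1-\frac{e^{i\pi\alpha}\,\Gamma(1-\alpha)}
 {(n+3)^{2\alpha}\,\Gamma(1+\alpha)}\,x^{n+1}+\cdots .
\]
Reading off $Z_0$, and using $(\xh/d)^{(n-1)/2}=(q\xh)^p\sim(\gamma L)^p$, we find
\begin{equation}\label{bessel}
 \omega=q+\frac{i(n-1)\,\Gamma(1-\alpha)}{(n+3)^{2\alpha}\,\Gamma(1+\alpha)}\,
 (i\gamma L)^p\,[1+o(1)],\qquad
 \gamma^{-1}\ll L\ll\gamma^{-1-1/p}.
\end{equation}
In five dimensions, $\im\omega\approx0.471(\gamma L)^{1/3}$ for
$\gamma^{-1}\ll L\ll\gamma^{-4}$. Analogous matching calculations were made by
Khlebnikov for photons escaping into a planar bulk black hole~\cite{khleb}, and a
similar fractional power appears in holographic photon emission~\cite{ch}.

\emph{Case (iv).} The function $\psi=m^{1/2}U$ obeys
$\di_\xi^2\psi=(s^2+\sum_{j\ge1}v_je^{-2j\kappa\xi})\psi$, where the series
converges for large $\xi$. The Jost solution is
$\psi=e^{-s\xi}\sum_j\psi_je^{-2j\kappa\xi}$, with
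\[
 \psi_0=1,\qquad 4j\kappa(j\kappa+s)\psi_j=\sum_{i=1}^jv_i\psi_{j-i}.
\]
It has at most simple poles, at $s=-j\kappa$. At distance at least $\kappa/4$ from
these, the series converges at a fixed large $\xi$, uniformly in $s$. Integrating
back to the brane shows that $\cF(s)=\di_\xi U|_{\xi=0}$ is $O(e^{C|s|})$ there.
Hence $\cF(s)\sin(\pi s/\kappa)$ is entire and of exponential type.

Suppose that $\cF$ had no zeros at $\gamma=\gamma_0$. Hadamard's theorem would give
$\cF=e^{c_0+c_1s}/\prod(1+s/s_j)e^{-s/s_j}$, where the $-s_j$ are its poles. The
constant $c_1$ is real because $\cF$ is real on the real axis. Then $\cF$ would be
bounded on the imaginary axis. But the potential is integrable, so $|\cF(i\nu)|$
grows like $|\nu|$. Thus $\cF$ has a zero, and by the argument principle it has a
nearby zero for all nearby $\gamma$. Such a zero is a QNM; if $\psi$ has a pole
there, the mode is its residue. This gives $\mu=O(1)$ and completes the proof of
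Eq.~(\ref{law}).

\subsection*{Which mode lives longest?}

For big black holes, we can find the gap of the whole tensor spectrum exactly.
\emph{No mode of any multipole is asymptotically less damped than the modes in
Eq.~(\ref{viscous}):}
\begin{equation}\label{exact}
 \lim_{\gamma\to0}\ \inf_L\Delta(\gamma,L)=\frac{D-3}{D-1}.
\end{equation}

Equation~(\ref{viscous}) with $L=2$ gives the upper bound. For the lower bound,
take any sequence of QNMs with $\gamma\to0$ and $\mu$ bounded. By
Eqs.~(\ref{law}) and (\ref{lower}), $q$ and $\nu$ are $O(\kappa)$. In units with
$\xh=1$, we may therefore assume that $q\to q_0<\infty$ and $s\to i\nu_0$.
Normalize $\phi(\xh)=1$. The argument after Eq.~(\ref{volterra}) needs only that
$\theta$ is bounded, so $U$ converges uniformly on $[\xb,x_1]$ to a limit
$U_\infty$.

We claim that $U_\infty(0)\ne0$. The exponents of the limiting equation at $x=0$
are $0$ and $n+1$, so a solution that vanishes there carries no flux. This is
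impossible if $\nu_0\ne0$. If $\nu_0=0$, the equation is
$(mPU_\infty')'=q_0^2mU_\infty$, and integrating from the horizon gives
$U_\infty\ge1$.

Now evaluate Eq.~(\ref{volterra}) at the brane. We have
$U'(x_1)=O(|s|+|\theta|)$, since $U$ is constant when $s=\theta=0$. Using also
$q^2=\theta-s^2$, we get
\[
 \theta I\,[U_\infty(0)+o(1)]=O(|s|+|\theta|).
\]
As $I\to\infty$, it follows that $Z=-\theta I/s$ is bounded. The modes are
therefore those of case (iii), and they obey Eq.~(\ref{matched}) with $d=\xh$.

It remains to show that $\re Z_0\ge1$, for which we adapt Sonin's monotonicity
argument. Since $\re(\bar U_0V_0)=1$, we have $\re Z_0=|U_0(0)|^{-2}$. Put
$A=|U_0|^2-1$, $B=|V_0|^2-1$ and $\tau=(my)^{-2}=x^{n-1}$. The limit of
Eqs.~(\ref{system}) gives $A'+\tau B'=0$, so
\begin{equation}
 \frac{d}{d\tau}\left(\frac{A+\tau B}{1-\tau}\right)
 =\frac{A+B}{(1-\tau)^2}=\frac{|U_0-V_0|^2}{(1-\tau)^2}\ge0 .
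\end{equation}
At the horizon $\tau=1$ and $A=B=0$. By l'H\^opital's rule, the quantity in
parentheses tends to zero there. It is therefore nonpositive at $\tau=0$, which
says that $|U_0(0)|\le1$. This proves Eq.~(\ref{exact}).

\subsection*{Conclusions}

We have made the delocalization of gravity on the ES brane quantitative. In every
dimension $D\ge5$, each tensor QNM decays within a bulk Killing time of order
$\Rh$, whatever the multipole and the size of the black hole.
Equation~(\ref{law}) gives the longest lifetime for each $(\gamma,L)$, up to a
factor depending only on $D$. For a big 5D black hole, the smallest damping rate is
$\frac12$ for $L\ll\gamma^{-1}$, grows like $(\gamma L)^{1/3}$ up to
$L\sim\gamma^{-4}$, and then levels off at the order of the Lyapunov exponent.

In proper time on the brane, the longest lifetime is $\sqrt{\Fb}/\Delta$ times the
radius of the brane universe. For $\gamma\gtrsim1$, every tensor mode is therefore
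lost within a bounded number of light-crossing times. For $\gamma\ll1$, long waves
survive for about $1/\gamma$ crossings, and the shortest waves again for a bounded
number.

We have not computed the constants in Eq.~(\ref{law}). The modes (\ref{eikonal})
and (\ref{bessel}) are shown to be the least damped only up to those constants.
The analysis concerns the tensor spectrum of a static brane, and does not cover
vector or scalar perturbations or moving branes.

\end{document}
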